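\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZd}{\mathbb{Z}^{d}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\bs}{\setminus}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}

\begin{document}

\title[Separated Occurrence of Arbitrary Events]
{Separated-Occurrence Inequalities for Arbitrary Events\\
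in Weak Mixing FK and Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\circ_r B$ be the event that $A$ and $B$ are guaranteed by the states of
two sets of bonds or sites, possibly random, at distance at least $r$. For FK
models with $q\ge1$ and Ising models on $\ZZd$ we prove that
$P(A\circ_r B)\le \exp(c|D|e^{-\ep r})P(A)P(B)$ for all $r\ge1$ and all events,
monotone or not, with $B$ depending on a finite set $D$, if and only if the model
is weak mixing. The factor is optimal apart from the constants. The result covers
every subcritical FK model, and the Ising model exactly when $h\neq0$ or
$\beta<\beta_c$. For these Ising models we also prove a weighted form of Reimer's
inequality, with no restriction on where or how far apart the events occur.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{S:intro}

We first describe the problem and the results loosely, leaving definitions to the
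second half of the section. Two events $A,B$ occur disjointly in a percolation
configuration if there are two disjoint sets of bonds, allowed to depend on the
configuration, whose states guarantee $A$ and $B$ respectively. When the bonds are
independent this has probability at most $P(A)P(B)$, as was proved by van den Berg
and Kesten \cite{BK} for increasing events and by Reimer \cite{Re} for all events.
In the Fortuin-Kasteleyn (FK) and Ising models the inequality fails already for
two single bonds or spins. Alexander \cite{Al02} showed that it is nearly restored
if the two sets are required to be a distance $r$ apart. Writing $A\circ_r B$ for
the resulting event, he proved
\begin{equation}\label{E:old}
  P(A\circ_r B)\le(1+Ce^{-\lambda r})P(A)P(B)
\end{equation}
when $B$ depends on a finite set $D$ and $r$ exceeds a multiple of the logarithm
of the size of a suitable neighborhood of $D$. His proof splits the bonds one at a
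time. It needs each event to be increasing or decreasing, and it needs the region
to admit a special ordering of its bonds, a condition called
filling-compatibility. It also rests on a decay hypothesis which is uniform over a
class of regions. In particular the FK model must be subcritical, and for the
Ising model with $d\ge3$ so must the associated FK model.

For general events the closest results we know are the following two. Ratio weak
mixing \cite{Al98} gives (\ref{E:old}) when both sets are deterministic. Van den
Berg and Gandolfi \cite{BG} obtain the constant 1 for the Ising model at any
temperature, provided no path of equal spins joins the two sets; this is a
restriction on the configuration which does not follow from separation.

Our main result is that for \emph{arbitrary} events and \emph{all} $r\ge1$,
\begin{equation}\label{E:new}
  P(A\circ_r B)\le\exp\bigl(c|D|e^{-\ep r}\bigr)P(A)P(B)
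\end{equation}
in every weak mixing FK or Ising model, in every dimension. Weak mixing is also
necessary, and the factor cannot be improved except through $c$ and $\ep$. We may
replace $|D|$ by the total size of the two random sets, so that neither event has
to be confined to a fixed region. In finite volume, filling-compatibility turns
out to be unnecessary.

The plan is to write the configuration as a function of independent variables and
apply Reimer's inequality to these. Representations of this kind, with
exponentially decaying range, are known \cite{BS,HS}. Used directly, they give an
additive error, which is of no use when $A$ and $B$ are rare. We need the range to
be short \emph{conditionally on the resulting configuration}, however unlikely it
is. We arrange this by running a block dynamics backward from that configuration.

We turn to the definitions. Let $\VV$ be the vertex set of a graph, possibly
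infinite or disconnected, with graph distance $d(\cdot,\cdot)$. Its elements are
called \emph{points}. In the applications they are sites of $\ZZd$, or bonds, two
bonds being adjacent when they share an endpoint. Let $Q_n(x)$ be the ball of
radius $n$ about $x$, and let $S^n=\bigcup_{x\in S}Q_n(x)$. We always assume that
for some integer $\nu$,
\[
  |Q_n(x)|\le n^{\nu}\qquad\text{for all } x\in\VV,\ n\ge2 .
\]
Subgraphs of the lattice satisfy this with $\nu$ depending only on $d$.

Configurations are elements $\omega\in\{0,1\}^V$, where $V\subset\VV$, and $\mG_D$
is the $\sigma$-algebra generated by the coordinates in $D$. An event $A$
\emph{occurs on} $K\subset V$ in $\omega$ if every configuration agreeing with
$\omega$ on $K$ is in $A$. A \emph{witness pair} for $A,B$ in $\omega$ is a pair
$(K,L)$ of disjoint sets such that $A$ occurs on $K$ and $B$ occurs on $L$. For
integers $r\ge1$ and $k\le\infty$, let $A\circ_{r,k}B$ be the event that there is
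a witness pair with $d(K,L)\ge r$ and $|K|+|L|\le k$. We omit $k$ when it is
infinite. Reimer's inequality \cite{Re} says that on any finite product of finite
probability spaces, a witness pair exists with probability at most $P(A)P(B)$.

Let $V$ be finite. We call a probability measure $P$ on $\{0,1\}^V$
\emph{monotone} if it is strictly positive and satisfies the FKG lattice condition
$P(\omega\vee\omega')P(\omega\wedge\omega')\ge P(\omega)P(\omega')$. Let
$P_{S,\eta}$ be $P$ conditioned to agree with $\eta$ off $S$. For the two constant
configurations we write $P_{S,0}$ and $P_{S,1}$. If $P$ is monotone then each
$P_{S,\eta}$ has the FKG property and is stochastically increasing in $\eta$
\cite[Chapter 2]{Gr}. Put
\[
  \pi_x(\eta)=P_{\{x\},\eta}(\omega_x=1).
\]
We say $P$ has \emph{bounded energy} if $p_0\le\pi_x\le1-p_0$ for a constant
$p_0>0$.

The next definition is our substitute for the Markov property. It is a variant of
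the controlling regions of \cite{Al98}.

\begin{definition}\label{D:control}
Let $\ell\ge2$, and for each $z\in\VV$ let $O_z\in\mG_{Q_\ell(z)\cap V}$. We say
$z$ \emph{conducts} in $\omega$ if $\omega\in O_z$. A \emph{link} in $\omega$ is a
sequence $z_0,\dots,z_m$, with $d(z_{i-1},z_i)\le\ell$ for all $i$, whose interior
points $z_1,\dots,z_{m-1}$ conduct. Let $R(S,\omega)$ be the set of final points
of links starting in $S$; it contains $S^\ell$. The events $O_z$ \emph{control $P$
at scale $\ell$} if, for all $x\in V$ and all $\omega$, the value $\pi_x(\omega)$
is unaffected by changing $\omega$ outside $R(\{x\},\omega)$. In this case $P$ is
\emph{$\delta$-mixing at $z$} if $P(O_z)\le\delta$ and, when $z\in V$,
\begin{equation}\label{E:mix}
  P_{Q_\ell(z),1}(\omega_z=1)-P_{Q_\ell(z),0}(\omega_z=1)\le\delta .
\end{equation}
\end{definition}

For a spin system with nearest-neighbor interaction we can take every $O_z$ to be
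empty. For subcritical percolation, $z$ will conduct when it lies next to a long
open path.

\section{Specific Models}\label{S:models}

Let $d\ge2$ and $\Lambda_n=[-n,n]^d\cap\ZZd$, and let $\partial\Lambda_n$ be the
set of sites with $\|x\|_\infty=n$. We also write $\Lambda_n$ for the set of bonds
with both endpoints in the box.

Fix $0<p<1$ and $q\ge1$. For a finite set $\mR$ of bonds and a configuration
$\eta$ off $\mR$, the \emph{FK measure} $\phi_{\mR,\eta}$ gives $\omega$ a weight
with a factor $p$ for each open bond, $1-p$ for each closed bond, and $q$ for each
cluster of the combined configuration $(\omega\eta)$ which meets $\mR$. It is
monotone. We have $\pi_e=p$ if the endpoints of $e$ are connected in
$(\omega\eta)$ without using $e$, and otherwise
\[
  \pi_e=p':=\frac{p}{p+q(1-p)} .
\]
The conditions $\eta\equiv0$ and $\eta\equiv1$ are called \emph{free} and
\emph{wired}. We write $\phi$ for either of the two corresponding infinite-volume
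limits, and $p_c$ for the percolation threshold. See \cite{Gr} for these facts.

The \emph{Ising measure} $\mu_{\Lambda,\eta}$ on a finite set $\Lambda$ of sites,
with boundary condition $\eta$, has weights
$\exp(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x)$, where
$\beta>0$. We identify the spins $-1,1$ with $0,1$. This measure too is monotone
and has bounded energy. We write $\mu$ for any infinite-volume Gibbs measure and
$\beta_c$ for the critical point.

With $P$ standing for $\phi$ or $\mu$, the model is \emph{weak mixing} if there
are $C,\lambda>0$ such that for each bond or site $z$ at the origin,
\begin{equation}\label{E:wm}
  P_{\Lambda_n,1}(\omega_z=1)-P_{\Lambda_n,0}(\omega_z=1)\le Ce^{-\lambda n}
  \qquad\text{for all } n.
\end{equation}
By monotone coupling this is equivalent to the usual definition. It implies that
$P$ is unique and, after a change of constants, that
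\begin{equation}\label{E:wm2}
  |P_{\mR,\eta}(E)-P(E)|\le C|S|e^{-\lambda n}
  \qquad\text{for } E\in\mG_S,\ S^n\subset\mR,\ \text{and all } \eta .
\end{equation}

The following is known. For the FK model with $p<p_c$,
\begin{equation}\label{E:sharp}
  \phi_{\Lambda_n,1}(0\lra\partial\Lambda_n)\le e^{-\lambda n}
\end{equation}
by \cite[Theorem 1.2]{DRT}, and (\ref{E:wm}) follows. For $p>p_c$, (\ref{E:wm})
holds when $d=2$, by duality and \cite{BD}, and when $q=2$, by
\cite[Corollary 1.4]{DGR}. The Ising model is weak mixing for $h\ne0$
\cite[Theorem 1.1]{Ott} and for $h=0$, $\beta<\beta_c$ \cite{ABF}. It is not weak
mixing for $h=0$, $\beta\ge\beta_c$, since correlations then do not decay
exponentially \cite{Si}. Finally, by \cite[Theorem 1.1]{DSS}, for a ferromagnetic
Ising model on a finite graph with site-dependent external fields, the difference
between the means of a spin under plus and minus conditions on a given set is
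largest when all fields are zero.

\section{Statements of Main Theorems}\label{S:main}

The proofs are collected in Section \ref{S:proofs}. We start with a general result
in finite volume. Its hypothesis concerns a single scale, and is needed only near
the set $D$.

\begin{theorem}\label{T:main}
There is $\kappa=\kappa(\nu)$, and for each $\ell\ge2$ there are
$c_1,c_2,\ep_1>0$ depending only on $\nu$ and $\ell$, with the following property.
Let $V$ be finite, and let $P$ be a monotone measure on $\{0,1\}^V$, controlled at
scale $\ell$ by events $O_z$. Let $D\subset V$ and $r\ge c_1$, and suppose $P$ is
$\ell^{-\kappa}$-mixing at every point of $D^r$. Then for all events $A\in\mG_V$,
$B\in\mG_D$ and all $k\le\infty$,
\begin{equation}\label{E:main}
  P(A\circ_{r,k}B)\le\exp\bigl(c_2\min(k,|D|)\,e^{-\ep_1r}\bigr)P(A)P(B).
\end{equation}
\end{theorem}

Under bounded energy, (\ref{E:main}) extends to all $r\ge1$ if we let $c_2$ depend
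on $p_0$. Indeed, $P(B)\ge p_0^{\min(k,|D|)}$ whenever $A\circ_{r,k}B$ is nonempty.

In two situations we can do better, and charge each witness pair only for the
places where its two sets come close. Let
\[
  I(K,L)=\sum_{x\in K,\,y\in L}e^{-\ep_1d(x,y)},
\]
and consider the inequality
\begin{equation}\label{E:weighted}
  E\Bigl[\,\sup_{(K,L)}e^{-c_3I(K,L)}\Bigr]\le P(A)P(B).
\end{equation}
Here the supremum is over finite witness pairs for $A,B$ in $\omega$, and is 0 if
there are none. With $c_3=0$ this would be Reimer's inequality. It yields the
factor in (\ref{E:main}), up to constants, when just one of the two sets is
required to have at most $k$ points.

\begin{theorem}\label{T:weighted}
Let $P$ be as in Theorem \ref{T:main}, and $\ell^{-\kappa}$-mixing at every point.

(i) If every $O_z$ is empty and $P$ has bounded energy, then (\ref{E:weighted})
holds for all events $A,B$, with $c_3=c_3(\nu,\ell,p_0)$.

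(ii) If every $O_z$ is increasing, then (\ref{E:weighted}) holds for all
increasing $A,B$, with $c_3=c_3(\nu,\ell)$ and the supremum restricted to pairs
with $d(K,L)\ge c_1$.
\end{theorem}

We next specialize to the setting of \cite{Al02}. Let $\mR$ be a finite set of
bonds of $\ZZd$, and take $\VV=V=\mR$, so that distances are measured within
$\mR$. A measure has the \emph{Markov property for blocking sets} if, whenever
$\mR$ is partitioned into $\mX,\mY,\mZ$ with no bond of $\mX$ adjacent to one of
$\mZ$, the configurations on $\mX$ and $\mZ$ are independent given that all of
$\mY$ is closed. Let $O^n_e$ be the event that some path of open bonds runs from a
bond adjacent to $e$ to a bond at distance $n$ from $e$.

\begin{theorem}\label{T:bond}
Let $\delta_n\to0$ faster than any power of $n$. Let $P$ be a monotone measure on
$\{0,1\}^{\mR}$ with the Markov property for blocking sets, and suppose
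\begin{equation}\label{E:decay}
  P_{Q_n(e),1}(O_e^n)\le\delta_n\qquad\text{for all } e\in\mR,\ n\ge1 .
\end{equation}
Then (\ref{E:main}) holds for all $D\subset\mR$ and $r\ge c_1$, as does the
conclusion of Theorem \ref{T:weighted}(ii), with constants depending only on $d$
and $(\delta_n)$. This applies to the FK model with free boundary on an arbitrary
finite $\mR$, for every $q\ge1$ and $p<p_c$.
\end{theorem}

The uniform exponential decay assumed in \cite[Theorem 3.1]{Al02} implies
(\ref{E:decay}), and for $r$ in the range considered there (\ref{E:main}) implies
(\ref{E:old}). Thus for strictly positive measures that theorem holds for all
events, with no filling-compatibility and with the Markov property assumed only of
$P$ itself.

The next two theorems identify the infinite-volume measures which satisfy the
inequality. We say such a measure \emph{satisfies} (\ref{E:main}) if there are
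$c_2,\ep_1>0$ for which it holds for all $r\ge1$, all $k$ and $D$ with
$\min(k,|D|)<\infty$, and all measurable $A$ and $B\in\mG_D$.

\begin{theorem}\label{T:FK}
Let $d\ge2$, $q\ge1$ and $0<p<1$.

(i) The FK measure $\phi$ satisfies (\ref{E:main}) if and only if it is weak
mixing. In particular it does so for all $p<p_c$, and for all $p>p_c$ if $d=2$ or
$q=2$. It does not if $p=p_c$ and $q>1$.

(ii) Under weak mixing, (\ref{E:main}) holds for $\phi_{\mR,\eta}$, uniformly in
$r\ge1$, in finite $\mR\supset D^r$ and in the boundary condition $\eta$.

(iii) For $p<p_c$, $\phi$ satisfies the conclusion of Theorem
\ref{T:weighted}(ii).
\end{theorem}

\begin{theorem}\label{T:Ising}
Let $d\ge2$ and $\beta>0$.

(i) The Ising measure $\mu$ satisfies (\ref{E:main}) if and only if $h\ne0$ or
$\beta<\beta_c$. In that case (\ref{E:weighted}) holds for $\mu$ and all events,
and (\ref{E:main}) holds for $\mu_{\Lambda,\eta}$ uniformly in $r\ge1$, in finite
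$\Lambda\supset D^r$ and in $\eta$.

(ii) If $\beta<\beta_c$, both inequalities hold for $\mu_{\Lambda,\eta}$ uniformly
over all finite $\Lambda$ and all $\eta$, with distances measured within $\Lambda$.
\end{theorem}

The factor in (\ref{E:main}) has the correct form. In particular, the logarithmic
lower bound on $r$ in (\ref{E:old}) cannot be dropped.

\begin{proposition}\label{P:lower}
Let $P$ be a weak mixing Ising measure, or a weak mixing FK measure with $q>1$.
There is $c_4$ such that for all $r\ge2$ and $k\ge1$ there are increasing events
$A,B$, each depending on $k$ coordinates, with
\[
  P(A\circ_rB)\ge\exp\bigl(\tfrac12ke^{-c_4r}\bigr)P(A)P(B)>0.
\]
\end{proposition}

One might hope that for general measures mixing alone would suffice. The following
example, modeled on the nonlocal box of \cite{PR}, shows that it does not.

\begin{example}\label{Ex:box}
Let $V$ be the path $\{0,\dots,2n+1\}$. Let $\omega_0,\omega_{2n+1}$ be
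independent fair bits, and let the others be uniform subject to
$\omega_1+\dots+\omega_{2n}\equiv\omega_0\omega_{2n+1}\pmod 2$. If any one
interior coordinate is omitted, the rest are independent. So any two sets at
distance at least 2 are exactly independent. Let $a$ and $b$ be the parities of
the sums over $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$, and put
\[
  A=\{a=1\text{ or }b=1\},\qquad B=\{\omega_0=1\text{ or }\omega_{2n+1}=1\}.
\]
Then $P(A)P(B)=\frac58\cdot\frac34=\frac{15}{32}$. But $A\circ_nB$ contains
$\{\omega_0=b=1\}\cup\{\omega_{2n+1}=a=1\}$, which has probability $\frac12$. Here
$|D|=2$ and $n$ is arbitrary.
\end{example}

\begin{remark}
We have not proved (\ref{E:weighted}) for general events in the FK model, nor
found the best value of $\ep_1$. We also do not decide whether the supercritical
FK model is weak mixing when $d\ge3$ and $q\notin\{1,2\}$.
\end{remark}

\section{Proofs}\label{S:proofs}

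We start with Theorems \ref{T:main} and \ref{T:weighted}, and first sketch the
argument. We regard $\omega$ as the final state of a stationary block dynamics.
The state of $\omega$ on a set can then be traced back through the updates until
they have forgotten the earlier past, as in \cite{MO,LS,Ott}. If the traces of $K$
and $L$ use different updates, Reimer's inequality applies. To estimate the chance
of this given $\omega$, we generate the past from $\omega$ by the reversed
dynamics and reconstruct the updates afterward, a device taken from Fill's
sampling algorithm \cite{Fi}. The reversed dynamics forgets $\omega$ locally after
one sweep, so beyond the first sweep even a very unlikely $\omega$ has a typical
past. In the first sweep, information can travel far only along conducting points.
These are rare between $K$ and $L$, where the configuration is unconstrained.

Fix
\[
  \chi=(4\ell)^\nu,\quad \rho=4\ell(\chi+1),\quad \Delta=7(12\rho)^\nu,\quad
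  \ep_0=\frac1{128\Delta^2},
\]
and let $c_1=24\rho$ and $\ep_1=(\log 8)/(8\rho)$. Let $\delta=\ell^{-\kappa}$,
with $\kappa=\kappa(\nu)$ so large that $5(8\ell)^{2\nu}\delta\le\ep_0$ for all
$\ell\ge2$.

For $x\in V$ let $b_x=Q_\ell(x)\cap V$. For $u\in(0,1)^{b_x}$ define the
\emph{update} $\Phi_x(\eta,u)$ as follows. It agrees with $\eta$ off $b_x$. The
points $y\in b_x$ are treated in a fixed order, and $y$ receives the value 1 if
and only if $u_y$ is at most the $P_{b_x,\eta}$-probability of this, given the
values already chosen. The map is increasing in $\eta$, and for uniform $u$ its
law is $P_{b_x,\eta}$. Put $R_x(\eta)=R(Q_{2\ell}(x),\eta)$.

\begin{lemma}\label{L:local}
The law of the configuration on $b_x$ under $P_{b_x,\eta}$, and hence also the
restriction of $\Phi_x(\eta,u)$ to $b_x$, is unaffected by changing $\eta$ outside
$R_x(\eta)$.
\end{lemma}

\begin{proof}
This law is determined by the numbers $\pi_y(\zeta)$, for $y\in b_x$ and $\zeta$
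agreeing with $\eta$ off $b_x$. A point outside $Q_{2\ell}(x)$ conducts in $\zeta$
if and only if it conducts in $\eta$. Considering the part of a link after its
last visit to $Q_{2\ell}(x)$, we get $R(\{y\},\zeta)\subset R_x(\eta)$.
\end{proof}

Let $\Theta\subset\VV$, and let a sequence of updates $(x_t,u_t)$ be given. The
\emph{upper envelope in $\Theta$} starts from a configuration equal to 1 off
$\Theta$ and applies the updates in turn, resetting all coordinates off $\Theta$
to 1 after each. The \emph{lower envelope} is defined in the same way with 0, and
starts below the upper one. Unless we say otherwise, they start from all 1's and
all 0's. The envelopes depend only on the updates with $x_t\in\Theta^\ell$. Any
trajectory which starts between them, and uses these same updates, stays between
them whatever its other updates are.

The next lemma uses the idea of the censoring inequality of Peres and Winkler
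\cite{PW}.

\begin{lemma}\label{L:envelope}
Let the $u_t$ be independent and uniform, and independent of the initial states.
Suppose $y\in V$, $Q_\ell(y)\subset\Theta$ and $P$ is $\delta$-mixing at $y$. At
any fixed time after an update with $x_t=y$, the envelopes differ at $y$ with
probability at most $\delta$. If their initial laws are $P_{\Theta,1}$ and
$P_{\Theta,0}$, this is true at all times.
\end{lemma}

\begin{proof}
Consider the property that the law of the upper envelope is stochastically
dominated by $P_{b_y,1}$. It holds just after the update at $y$, and it holds for
$P_{\Theta,1}$. Resetting preserves it, because resetting is an increasing map
which fixes $P_{b_y,1}$. To see that any update $\Phi_x$ preserves it, let $g$ be
the density of $P_{b_y,1}$ with respect to $P$, which is increasing. For
increasing $f$ let $\bar f=E[f\mid\mG_{V\bs b_x}]$, which is also increasing. The
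mean of $f$ after the update is the mean of $\bar f$ before it. This is at most
\[
  E[g\bar f]=E[\bar g\bar f]\le E[gf],
\]
by the FKG property of the measures $P_{b_x,\eta}$. In the same way the lower
envelope dominates $P_{b_y,0}$. The envelopes are ordered, so (\ref{E:mix})
finishes the proof.
\end{proof}

We now construct the past of $\omega$. Color $V$ greedily with $\chi$ colors so
that distinct points within distance $4\ell$ have different colors. List $V$ in
order of increasing color, and repeat the list $N$ times to get $x_1,\dots,x_T$,
where $T=N|V|$. \emph{Sweep $j$} consists of the steps $t$ with
$(j-1)|V|<t\le j|V|$. Its \emph{times} are these $t$ together with $(j-1)|V|$.

Our \emph{basic variables} are the coordinates of $\omega$, which has law $P$, and
independent uniform vectors $U'_t,W_t\in(0,1)^{b_{x_t}}$. Their joint law is
$\PP$. Set
\[
  Y_0=\omega,\qquad Y_t=\Phi_{x_t}(Y_{t-1},U'_t).
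\]
The set $\{u:\Phi_{x_t}(Y_t,u)=Y_{t-1}\}$ is a product of intervals, of volume
$P_{b_{x_t},Y_t}(Y_{t-1})>0$. Let $U_t$ be the image of $W_t$ in this set under
the increasing affine map in each coordinate. Then
\begin{equation}\label{E:forward}
  Y_{t-1}=\Phi_{x_t}(Y_t,U_t).
\end{equation}
By reversibility of each update, the joint density of
$(Y_0,\dots,Y_T,U_1,\dots,U_T)$, on the set where (\ref{E:forward}) holds for all
$t$, is
\[
  P(y_0)\prod_{t=1}^T
  \frac{P_{b_{x_t},y_{t-1}}(y_t)}{P_{b_{x_t},y_t}(y_{t-1})}=P(y_T).
\]
Therefore $Y_T,U_1,\dots,U_T$ are independent, each $U_t$ is uniform, and
(\ref{E:forward}) expresses $\omega$ as a function of them. We call these $T+1$
variables the \emph{inputs}. Each $U_t$ matters only through the map
$\Phi_{x_t}(\cdot,U_t)$, which has finitely many possible values, so Reimer's
inequality applies to the inputs.

A \emph{cell} is a pair $(z,j)\in\VV\times\{1,\dots,N\}$, and $j$ is its
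\emph{level}. The distance between cells $(z,j)$ and $(z',j')$ is
\[
  \max\bigl(d(z,z')/(4\rho),\,|j-j'|\bigr).
\]
At most $\Delta$ cells lie within distance 3 of a given cell. For $S\subset V$
write $\hat S=S\times\{1\}$.

For $z\in V$, run the envelopes in $Q_\ell(z)$ using the updates $U_t$ of sweep
$j$, in decreasing order of $t$. The cell $(z,j)$ \emph{coalesces} if at the end
they agree at $z$. In that case $Y_{(j-1)|V|}(z)$ is determined by the $U_t$ of
sweep $j$ with $x_t\in Q_{2\ell}(z)$. Cells with $z\notin V$ coalesce by
convention. A cell $(z,j)$ is \emph{irregular} if $z$ conducts in $Y_t$ at some
time of sweep $j$, or if $j\ge2$ and the cell does not coalesce. An
\emph{irregular path} is a sequence of cells with steps of length at most 1, all
of whose interior cells are irregular.

We say a set of inputs \emph{determines $Y_0$ on $S$} if altering the other inputs
leaves $Y_0$ unchanged on $S$.

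\begin{lemma}\label{L:trace}
Let $K,L\subset V$. Either disjoint sets of inputs determine $Y_0$ on $K$ and on
$L$, or there is an irregular path from $\hat L$ to $\hat K$ or to a cell of level
$N$.
\end{lemma}

\begin{proof}
Given $S\subset V$, start with $H=S$ and go through $t=1,\dots,T$, changing $H$
and marking inputs by the following rules.
\begin{itemize}
\item[(a)] At the start of each sweep $j\ge2$, remove from $H$ every $y$ for which
$(y,j)$ coalesces, and mark the $U_t$ of sweep $j$ with $x_t\in Q_{2\ell}(y)$.
\item[(b)] At step $t$, if $H$ meets $b_{x_t}$, mark $U_t$ and add
$R_{x_t}(Y_t)\cap V$ to $H$.
\item[(c)] If $H\neq\emptyset$ after step $T$, mark $Y_T$.
\end{itemize}
Let $H_t$ be the set just after step $t$, and let $H_0=S$. Alter the unmarked
inputs in any way. By Lemma \ref{L:local} and downward induction on $t$, $Y_t$ is
unchanged on $H_t$. So the marked inputs determine $Y_0$ on $S$.

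Consider a point $y'$ added to $H$ during sweep $j$. There are steps
$t_1<\dots<t_m$ of this sweep such that $b_{x_{t_1}}$ contains a point $y$ which
was in $H$ when the sweep began, after (a) was applied, and such that for each $i$
there is a link in $Y_{t_i}$ from $Q_{2\ell}(x_{t_i})$ to $b_{x_{t_{i+1}}}$, or to
$y'$ when $i=m$. Write down in order $y$, $x_{t_1}$, the interior points of the
first link, $x_{t_2}$, and so on, ending with $y'$. Consecutive terms are within
distance $4\ell$. If $x_{t_i}$ and $x_{t_{i+1}}$ are consecutive terms, the second
therefore has a strictly larger color. So at most $\chi$ of the terms $x_{t_i}$
occur in a row. Deleting all these terms leaves a sequence from $y$ to $y'$, with
steps of length at most $\rho$, such that $(z,j)$ is irregular for each interior
point $z$.

Call a cell \emph{reached} if it is in $\hat S$, or if it is irregular and joined
to $\hat S$ by an irregular path. We claim that during sweep $j$, every point of
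$H$ is within $\rho$ of some $z$ with $(z,j)$ reached. Every $y$ in $H$ at the
beginning of the sweep has $(y,j)$ reached. This is clear for $j=1$. For $j\ge2$
it follows by induction, since $(y,j)$ is irregular if $y$ survives (a). The
preceding paragraph now gives the claim.

It follows that if $U_t$ is marked, with $t$ in sweep $j$, then $x_t$ is within
$\rho+2\ell\le2\rho$ of some $z$ with $(z,j)$ or $(z,j-1)$ reached. If the same
$U_t$ is marked for $K$ and for $L$, the two reached cells are within distance 1,
and we obtain an irregular path from $\hat L$ to $\hat K$. If $Y_T$ is marked for
$L$, some cell of level $N$ is reached from $\hat L$.
\end{proof}

Irregularity is not a local event, so we enlarge it to one. The \emph{local
variables} of $(z,j)$ are the $U'_t,W_t$ with $x_t\in Q_{8\ell}(z)$ and $t$ in
sweep $j$ or $j-1$, together with the coordinates of $\omega$ in $Q_{7\ell}(z)$ if
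$j=1$. Cells at distance greater than 1 have no local variable in common. A cell
is \emph{bad} if, keeping its local variables fixed, we can choose the other basic
variables so as to make it irregular. Every irregular cell is bad. Note that the
badness of a cell of level $j\ge2$ does not involve $\omega$.

\begin{lemma}\label{L:bad}
Suppose $P$ is $\delta$-mixing at every point of $Q_{6\ell}(z)$. Conditionally on
all the basic variables not local to $(z,j)$, this cell is bad with probability at
most $\ep_0$.
\end{lemma}

\begin{proof}
Let $\Theta=Q_{7\ell}(z)$ and $m=(8\ell)^\nu$. At most $m$ steps of a sweep affect
$\Theta$, so in the union bounds below it is enough to consider $m$ points and
$m+1$ times.

Suppose first that $j\ge2$. The local variables are then independent of the
others, so we need only the unconditional probability. Run the envelopes in
$\Theta$ with the updates $U'_t$, from the start of sweep $j-1$. Let $G_1$ be the
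event that they agree on $Q_{6\ell}(z)$ at all times of sweep $j$. Let $G_2$ be
the event that no point of $Q_{5\ell}(z)$ conducts in $Y_t$ at any of these times.
Let $G_3$ be the event that $(z,j)$ coalesces. By Lemma \ref{L:envelope}, and
since each $Y_t$ has law $P$, one of the three fails with probability at most
\[
  \bigl(2m(m+1)+1\bigr)\delta\le\ep_0 .
\]
Suppose all three occur, and alter the nonlocal variables. By $G_1$, $Y_t$ is
unchanged on $Q_{6\ell}(z)$ throughout sweep $j$. In particular $G_2$ still holds.
For steps of this sweep with $x_t\in Q_{2\ell}(z)$, $G_2$ gives
$R_{x_t}(Y_t)\subset Q_{5\ell}(z)$. By Lemma \ref{L:local} the corresponding $U_t$
are unchanged, so $G_3$ still holds. Thus the cell is not bad.

Now let $j=1$, and condition on $\omega=\tau$ off $\Theta$. Couple four
configurations $\omega^0,\omega^1,\omega^\tau,\omega^*$, with laws $P_{\Theta,0}$,
$P_{\Theta,1}$, $P_{\Theta,\tau}$ and $P$, so that the last two lie between the
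first two. To do so, sample all four on $\Theta$ point by point with the same
uniform variables. Run the envelopes in $\Theta$ from $\omega^0$ and $\omega^1$
with the updates $U'_t$. By Lemma \ref{L:envelope} they agree on $Q_{6\ell}(z)$
throughout sweep 1, except with probability $m(m+1)\delta$. When they do, every
trajectory which starts from $\omega^\tau$ on $\Theta$ and uses the same local
updates coincides on $Q_{6\ell}(z)$ with the stationary trajectory started from
$\omega^*$. The cell can then be bad only if $z$ conducts at some time in the
stationary trajectory. This has probability at most $(m+1)\delta$.
\end{proof}

A \emph{chain} is a finite sequence $\gamma$ of cells, at pairwise distances
greater than 1, with steps of length at most 2. Its length $|\gamma|$ is the
number of cells. Let $F_\gamma$ be the event that all its cells are bad, in which
case we call the chain bad. Let $\mF_\gamma$ be generated by the basic variables
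which are local to none of its cells. When Lemma \ref{L:bad} applies to each cell,
successive conditioning gives
\begin{equation}\label{E:chain}
  \PP(F_\gamma\mid\mF_\gamma)\le\ep_0^{|\gamma|}.
\end{equation}
Write $\gamma\sim\gamma'$ if a cell of $\gamma$ is within distance 1 of a cell of
$\gamma'$. If $\gamma'\not\sim\gamma$ then $F_{\gamma'}\in\mF_\gamma$. At most
$\Delta^i$ chains of length $i$ start within distance 2 of a given cell, and at
most $i\Delta^i$ pass within distance 1 of it.

Fix $n\ge1$ and take $N=2n+3$. Let $\Gamma_n(K,L)$ be the set of chains which
start within distance 2 of $\hat L$, stay at distance greater than 1 from
$\hat K\cup\hat L$, and either have length $n$, or are shorter and end within
distance 3 of $\hat K$. For such a chain, $\omega_{K\cup L}$ is
$\mF_\gamma$-measurable. Let $G(K,L)$ be the event that no chain in
$\Gamma_n(K,L)$ is bad.

\begin{lemma}\label{L:chain}
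If $d(K,L)>12\rho$ and $G(K,L)$ occurs, then disjoint sets of inputs determine
$Y_0$ on $K$ and on $L$.
\end{lemma}

\begin{proof}
If not, Lemma \ref{L:trace} provides an irregular path. Let $\gamma_0$ denote the
set $\hat L$, which is at distance greater than 3 from $\hat K$. Given $\gamma_i$,
let $\gamma_{i+1}$ be the cell of the path which follows the last one within
distance 1 of $\gamma_i$. Stop when $i=n$ or when $\gamma_i$ is within distance 3
of $\hat K$. Each $\gamma_{i+1}$ is within distance 2 of $\gamma_i$. Hence it has
level at most $2n+1=N-2$ and is at distance greater than 1 from $\hat K$. So the
construction does not reach the end of the path, and the cells
$\gamma_1,\gamma_2,\dots$ are irregular. They form a bad chain in $\Gamma_n(K,L)$.
\end{proof}

Applying Reimer's inequality to the inputs, we conclude that for all $A$ and $B$,
\begin{equation}\label{E:reimer}
  \PP\left(\begin{array}{c}\text{$G(K,L)$ occurs for some witness pair}\\
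  \text{$(K,L)$ in $\omega$ with $d(K,L)>12\rho$}\end{array}\right)\le P(A)P(B).
\end{equation}

It remains to show that requiring $G(K,L)$ costs little. For a fixed pair this
would follow from the Lov\'asz local lemma. But the pair depends on $\omega$, and
conditioning on a particular pair being the one selected can distort the
configuration between $K$ and $L$. So we prove a local lemma for unions. Its basic
step is an observation of \cite{Al02}: a local defect remains unlikely given that
$A\circ_rB$ occurs away from it.

\begin{lemma}\label{L:union}
Let $\Gamma$ be a finite set with a symmetric reflexive relation $\sim$, such that
each $\mN(\gamma)=\{\gamma':\gamma'\sim\gamma\}$ has at most $m$ elements. Let
$F_\gamma$ be events and $\mF_\gamma$ be $\sigma$-algebras with
\[
  \PP(F_\gamma\mid\mF_\gamma)\le\ep\le\frac1{8m^2},\qquad
  F_{\gamma'}\in\mF_\gamma\ \text{ for }\gamma'\not\sim\gamma .
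\]
Let $C_i$ be finitely many events, and let $\Gamma_i\subset\Gamma$ be such that
$C_i\in\mF_\gamma$ for $\gamma\in\Gamma_i$. Say $i$ \emph{meets} $\gamma$ if
$C_i\notin\mF_\gamma$ or $\mN(\gamma)\cap\Gamma_i\ne\emptyset$, and suppose each
$i$ meets at most $s$ elements of $\Gamma$. Then
\[
  \PP\Bigl(\bigcup_i\Bigl(C_i\bs\bigcup_{\gamma\in\Gamma_i}F_\gamma\Bigr)\Bigr)
  \ge e^{-8\ep s}\,\PP\Bigl(\bigcup_iC_i\Bigr).
\]
\end{lemma}

\begin{proof}
For $S\subset\Gamma$ let
\[
  E_i(S)=C_i\bs\bigcup_{\gamma\in S\cap\Gamma_i}F_\gamma,\qquad
  E(S)=\bigcup_iE_i(S),\qquad f(S)=\PP(E(S)).
\]
The function $f$ is decreasing, and we must compare $f(\Gamma)$ with
$f(\emptyset)$.

Fix $S$. Let $E^\gamma\in\mF_\gamma$ be the union of the $E_i(S)$ for which $i$
does not meet $\gamma$, and let $h(\gamma)=f(S)-\PP(E^\gamma)$. An outcome in
$E(S)$ lies in $E^\gamma$ for all but at most $s$ values of $\gamma$, so
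$\sum_\gamma h(\gamma)\le sf(S)$. Put
\[
  \tilde h(\gamma)=\sum_{\gamma'}(2m)^{-\operatorname{dist}(\gamma,\gamma')}
  h(\gamma'),
\]
using graph distance for $\sim$. Then $\tilde h\ge h$ and
$\sum_\gamma\tilde h(\gamma)\le2sf(S)$. Also
$\tilde h(\gamma')\le2m\tilde h(\gamma)$ when $\gamma'\sim\gamma$.

For $S'\subset S$ let $g(S')=f(S')-f(S)\ge0$. We show by induction on $|S'|$ that
for all $\gamma\in\Gamma\bs S'$,
\begin{equation}\label{E:induct}
  f(S')-f(S'\cup\{\gamma\})\le2\ep\bigl(g(S')+\tilde h(\gamma)\bigr).
\end{equation}
Let $S''=S'\bs\mN(\gamma)$, and let $E'\in\mF_\gamma$ be the union of the
$E_i(S'')$ with $\gamma\in\Gamma_i$. We have
\[
  E(S')\bs E(S'\cup\{\gamma\})\subset F_\gamma\cap(E'\bs E^\gamma),\qquad
  E'\cup E^\gamma\subset E(S'').
\]
So the left side of (\ref{E:induct}) is at most
\[
  \ep\bigl(f(S'')-\PP(E^\gamma)\bigr)\le\ep\bigl(g(S'')+\tilde h(\gamma)\bigr).
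\]
Now add the elements of $S'\bs S''$ to $S''$ one at a time. The induction
hypothesis applies at each stage and gives
\[
  g(S'')-g(S')\le2\ep m\bigl(g(S'')+2m\tilde h(\gamma)\bigr)
  \le\tfrac12\bigl(g(S'')+\tilde h(\gamma)\bigr).
\]
Thus $g(S'')+\tilde h(\gamma)\le2(g(S')+\tilde h(\gamma))$, which proves
(\ref{E:induct}).

Take $S'=S\bs\{\gamma\}$ in (\ref{E:induct}). Whether or not $\gamma\in S$, we get
$f(S\bs\{\gamma\})-f(S\cup\{\gamma\})\le4\ep\tilde h(\gamma)$. Hence
\[
  \sum_\gamma\bigl(f(S\bs\{\gamma\})-f(S\cup\{\gamma\})\bigr)\le8\ep sf(S)
  \qquad\text{for every } S.
\]
Let $\psi(t)$ be the mean of $f(S)$ when $S$ contains each element independently
with probability $t$. Averaging the last inequality gives $-\psi'\le8\ep s\psi$,
so $\psi(1)\ge e^{-8\ep s}\psi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $n=\lfloor r/(8\rho)\rfloor-2\ge1$. Since $B\in\mG_D$, we need only consider
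witness pairs with $L\subset D$. Thus $A\circ_{r,k}B$ is a finite union of
cylinder events $C_i\in\mG_{K_i\cup L_i}$, where $(K_i,L_i)$ is a witness pair
throughout $C_i$, $L_i\subset D$, $d(K_i,L_i)\ge r$ and $|K_i|+|L_i|\le k$. Let
$\Gamma_i=\Gamma_n(K_i,L_i)$ and $\Gamma=\bigcup_i\Gamma_i$.

A cell $(z,j)$ of a chain in $\Gamma_i$ has $d(z,L_i)\le8n\rho\le r-16\rho$. So it
is not within distance 3 of $\hat K_i$, and all chains in $\Gamma$ have length
$n$. Also $Q_{6\ell}(z)\subset D^r$, so (\ref{E:chain}) holds. We may therefore
apply Lemma \ref{L:union} with $\ep=\ep_0^n$ and $m=(4\Delta)^n\ge n^2\Delta^n$,
since $\ep m^2=8^{-n}$.

The number of chains which $i$ meets is at most $|\Gamma|\le|D|\Delta^n$. It is
also at most $kn\Delta^n+m|\Gamma_i|\le2km^2$. So we can take
$s=2m^2\min(k,|D|)$. With (\ref{E:reimer}) this gives
\[
  \exp\bigl(-16\min(k,|D|)\,8^{-n}\bigr)P(A\circ_{r,k}B)\le P(A)P(B),
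\]
and $8^{-n}\le8^3e^{-\ep_1r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
We use the ordinary local lemma \cite[Section 5.1]{AS}, in the following form.
Suppose that each $F_\gamma$, conditioned on the nonoccurrence of any family of
events $F_{\gamma'}$ with $\gamma'\not\sim\gamma$, has probability at most
$\theta_\gamma\prod_{\gamma'\sim\gamma}(1-\theta_{\gamma'})$. Then with
probability at least $\prod_\gamma(1-\theta_\gamma)$ none of the events occurs.

Take $\theta_\gamma=(8\Delta)^{-|\gamma|}$. Then
$\sum_{\gamma'\sim\gamma}\theta_{\gamma'}\le|\gamma|\sum_ii8^{-i}\le|\gamma|/6$,
so the product over $\gamma'\sim\gamma$ is at least $2^{-|\gamma|}$. By
(\ref{E:chain}), the hypothesis holds for the chains of $\Gamma_n(K,L)$, even
conditionally on $\omega_{K\cup L}$. A chain of length $i$ which starts within
distance 2 of $(y,1)$ and ends within distance 3 of $(x,1)$ has
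$4\rho(2i+3)\ge d(x,y)$. Summing $\theta_\gamma$ over $\Gamma_n(K,L)$, we obtain
\begin{equation}\label{E:pair}
  \PP\bigl(G(K,L)\mid\omega_{K\cup L}\bigr)
  \ge\exp\bigl(-cI(K,L)-2|V|8^{-n}\bigr),
\end{equation}
with $c$ an absolute constant.

For (ii), we may shrink each witness pair so that $\omega=1$ on $K\cup L$. List
all pairs $(K_i,L_i)$ at distance at least $c_1$ which are witness pairs in the
configuration of all 1's, in increasing order of $I(K_i,L_i)$. Let
$C_i=\{\omega=1\text{ on }K_i\cup L_i\}$ and $C'_i=C_i\bs\bigcup_{j<i}C_j$. Since
the updates and the events $O_z$ are increasing, badness of a cell is increasing
in $\omega$. So $\PP(G(K_i,L_i)\mid\omega)$ is decreasing in $\omega$. The FKG
property of $P(\cdot\mid C_i)$ gives
\[
  \PP\bigl(C_i'\cap G(K_i,L_i)\bigr)\ge P(C'_i)\,\PP\bigl(G(K_i,L_i)\mid C_i\bigr).
\]
Sum over $i$, apply (\ref{E:reimer}) and (\ref{E:pair}), and let $n\to\infty$.

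In (i), no cell of level 1 is bad, so the bad cells are independent of $\omega$
and (\ref{E:pair}) holds conditionally on all of $\omega$. To handle pairs which
come close, we put one more sweep at the beginning of the construction, made of
single-point updates in the same order as before. The reversed dynamics now starts
at $\omega$, passes through this sweep to arrive at $Y_0$, and then continues as
before. Let $U^x$ and $W^x$ be the analogs of $U_t$ and $W_t$ for the new update
at $x$. The $U^x$ are additional independent inputs. Each $\pi_y$ depends only on
$Q_\ell(y)$ and there are $\chi$ colors, so $\omega_x$ is determined by the values
of $Y_0(y)$ and $U^y$ for $y\in Q_\rho(x)$.

Call $x$ \emph{decided} if $\omega_x=1$ and $W^x\le p_0$, or if $\omega_x=0$ and
$W^x>1-p_0$. Then $U^x\le p_0$ or $U^x>1-p_0$ respectively, so $U^x$ alone
determines $\omega_x$. Given $\omega$, the points are decided independently with
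probability $p_0$, and independently of the bad cells.

Fix $\omega$ and a witness pair $(K,L)$ which minimizes $I$. Put
\begin{gather*}
  K_0=K\cap L^{26\rho},\qquad L_0=L\cap K^{26\rho},\\
  K'=(K\bs K_0)^\rho\cap V,\qquad L'=(L\bs L_0)^\rho\cap V.
\end{gather*}
Then $d(K',L')>12\rho$, and $K_0\cup K'$ is disjoint from $L_0\cup L'$. Suppose
all points of $K_0\cup L_0$ are decided and $G(K',L')$ occurs. By Lemma
\ref{L:chain}, disjoint sets of inputs then determine $\omega$ on $K$ and on $L$.
Given $\omega$, this has probability at least
\[
  p_0^{|K_0|+|L_0|}\exp\bigl(-cI(K',L')-2|V|8^{-n}\bigr).
\]
Both $|K_0|+|L_0|$ and $I(K',L')$ are at most a constant times $I(K,L)$. Reimer's
inequality now gives (i), on letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bond}]
Let $\ell=2m+1$ and $O_e=O^m_e$. These events are increasing, and
$P(O_e)\le\delta_m$. By the Markov property, $\pi_e$ is determined by the bonds
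$f$ which can be reached from $e$ by a path whose interior bonds are open. If
$d(e,f)>\ell$, the first and last interior bonds are at distance at least $2m$, so
every interior bond conducts. Thus the events $O_e$ control $P$.

To check (\ref{E:mix}) let $Q=Q_\ell(e)$. Under $P_{Q,1}$, let $\mZ$ consist of
$\mR\bs Q$ and the open bonds joined to it by open paths. Let $\mY$ consist of the
other bonds adjacent to $\mZ$, which are closed, and let $\mX$ be the rest. Given
$\mZ$, the configuration on $\mX$ has the same law as under $P_{\mX,0}$, which is
dominated by $P_{Q,0}$. If $e\notin\mX$ then $O_e^\ell$ occurs. So the left side
of (\ref{E:mix}) is at most $\delta_\ell$. For $\ell$ large, $P$ is therefore
$\ell^{-\kappa}$-mixing everywhere, and Theorems \ref{T:main} and \ref{T:weighted}
apply.

The free FK measure has the Markov property for blocking sets. To verify
(\ref{E:decay}) for it, take the largest box $x+\Lambda_j$, centered at an
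endpoint of $e$, which has fewer than $n$ bonds. Let $\mC$ be the component of $e$
in the part of $\mR$ inside this box. Then $\mC\subset Q_{n-1}(e)$, so $O_e^n$
requires an open path in $\mC$ from an endpoint of $e$ to the boundary of the box.
Given all the other bonds, the configuration on $\mC$ is dominated by the wired
measure of the box. By (\ref{E:sharp}) and bounded energy, (\ref{E:decay}) holds
with $\delta_n=C\exp(-\lambda'n^{1/d})$ for some $\lambda'>0$.
\end{proof}

For Theorem \ref{T:FK} we must produce controlling events from weak mixing alone,
including in the supercritical phase. The dichotomy in the following proof adapts
an argument of van den Berg and van Engelenburg \cite{BE} for independent
percolation.

\begin{proposition}\label{P:control}
Suppose $q>1$ and the FK model is weak mixing. For every $\kappa$ there is $\ell$
such that each $\phi_{\mR,\eta}$ is controlled at scale $\ell$, with $\VV$ the set
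of all bonds of $\ZZd$, and is $\ell^{-\kappa}$-mixing at every $z$ with
$Q_\ell(z)\subset\mR$. Moreover $p\ne p_c$.
\end{proposition}

\begin{proof}
Let $u(n,m)=\phi(\Lambda_n\lra\partial\Lambda_m)$. Call a cluster of the
configuration restricted to $\Lambda_m$ \emph{crossing} if it meets both
$\Lambda_n$ and $\partial\Lambda_m$, and let $T(n,m)$ be the event that there are
at least two crossing clusters.

\emph{Step 1. There is an integer $M\ge2$ with $\phi(T(n,Mn))\to0$.}
Let $\Lambda$ be the box of radius $m$ about the first endpoint of a bond $e$. Let
$T_e(m)$ be the event that the endpoints of $e$ lie in distinct clusters of
$\Lambda\bs\{e\}$ which both reach $\partial\Lambda$. Let $\pi^1$ and $\pi^0$ be
the values of $\pi_e$ when all bonds off $\Lambda$ are made open, respectively
closed. Both are increasing, and $\pi^1-\pi^0=(p-p')1_{T_e(m)}$. The
$\phi$-expectation of $\pi^1$ is at most its $\phi_{\Lambda,1}$-expectation, which
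is $\phi_{\Lambda,1}(\omega_e=1)$. The reverse inequality holds for $\pi^0$ and
$\phi_{\Lambda,0}$. By (\ref{E:wm}),
\[
  (p-p')\,\phi(T_e(m))\le Ce^{-\lambda m}.
\]

On $T(n,m)$, choose sites $x,y\in\Lambda_n$ in distinct crossing clusters with
$\|x-y\|_1$ minimal. Join them by a shortest lattice path depending only on $x$
and $y$. By minimality, no interior site of this path is in a crossing cluster. If
we open all its bonds except the last one, $e$, then $T_e(m-n)$ occurs. By bounded
energy,
\[
  \phi(T(n,m))\le C'(2n+1)^{2d}(p')^{-2dn}e^{-\lambda(m-n)},
\]
and we can take $M$ large.

\emph{Step 2. With $M'=2M+1$, at least one of the following holds:}
\[
  \text{(A)}\quad\liminf_n u(n,2n)=0,\qquad\qquad
  \text{(B)}\quad\limsup_n u(n,M'n)=1.
\]
Suppose $u(n,M'n)\le1-a$ for all large $n$, where $a>0$. Let $k=3M'n$ and $m=Mk$.
Cover $\Lambda_m\cap\{x_1=0\}$ by a bounded number of boxes $v+\Lambda_n$ with
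$v_1=0$. Let $E_0$ be the event that none of these is connected to the
corresponding $v+\partial\Lambda_{M'n}$. By the FKG property, $\phi(E_0)$ is
bounded away from 0.

Let $E_\pm$ be the event that an open path in $\Lambda_m\cap\{\pm x_1\ge2M'n\}$
joins $\Lambda_k$ to $\partial\Lambda_m$. An open path from $\Lambda_m$ to
$\partial\Lambda_{2m}$ contains, up to a lattice symmetry, a path in $\{x_1\ge m\}$
from $\Lambda_{2m}\cap\{x_1=m\}$ to $\{x_1=2m\}$. Cover the starting set by a
bounded number of $(d-1)$-dimensional cubes of radius $n$, and translate any one
of them to have center $(2M'n,0,\dots,0)$. This shows that
$\phi(E_\pm)\ge a'u(m,2m)$, with $a'>0$ independent of $n$.

The events $E_0,E_+,E_-$ depend on polynomially many bonds, in regions at mutual
distance at least $M'n$. By (\ref{E:wm2}) they are asymptotically independent.
Their intersection is contained in $T(k,m)$. By Step 1, $u(m,2m)\to0$ along these
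$m$, so (A) holds.

\emph{Step 3. Coarse graining.}
Given $n$, we define when $v\in\ZZd$ is \emph{defective}. In case (A), this means
that $nv+\Lambda_n\lra nv+\partial\Lambda_{2n}$. In case (B), it means that either
$nv+\Lambda_n\not\lra nv+\partial\Lambda_{M'n}$, or the translate of $T(2n,2Mn)$
by $nv$ occurs. In both cases the event depends only on the box
$\Lambda(v)=nv+\Lambda_{M'n}$. By Steps 1 and 2 and (\ref{E:wm2}), we can fix $n$
so that its probability, under every boundary condition on $nv+\Lambda_{2M'n}$, is
below any prescribed $\ep>0$.

A self-avoiding path of $j$ steps contains at least $j/(6M'+1)^d$ sites at mutual
sup-distance greater than $3M'$. So if $\ep$ is small, then
\begin{equation}\label{E:peierls}
  \phi_{\mR,\eta}\bigl(\text{a defective path joins $v$ to
  $v+\partial\Lambda_j$}\bigr)\le(2d)^j\ep^{j/(6M'+1)^d}\le e^{-j},
\end{equation}
provided $\mR$ contains all the boxes involved.

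For a site $x$ let $v(x)=\lfloor x/n\rfloor$, coordinatewise. For a bond $e$ let
$v(e)$ be the value at its first endpoint. Fix $e$ and a configuration on the
whole lattice. Let $S$ be the component containing $v(e)$ of the union of the
defective sites and the cube $v(e)+\Lambda_{2M'}$. Let $\partial S$ be the set of
sites outside $S$ and adjacent to it. A site $v\in\partial S$ is not defective,
and both endpoints of $e$ are outside $\Lambda(v)$. Put
\[
  \Sigma=\bigcup_{v\in S\cup\partial S}\Lambda(v).
\]
We claim that $\pi_e$ is unaffected by changes outside $\Sigma$. Such changes
leave the sites of $\partial S$ nondefective. So it suffices to show that, in any
configuration with this property, if an open path avoiding $e$ joins the endpoints
of $e$, then there is such a path inside $\Sigma$.

In case (A), the path cannot visit a site $x$ with $v(x)\in\partial S$, as $v(x)$
would then be defective. So it stays in $\Sigma$.

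In case (B), for nondefective $v$ let $\mC_v$ be the unique cluster of
$nv+\Lambda_{2Mn}$ which joins $nv+\Lambda_{2n}$ to the boundary of that box. If
$v,w$ are nondefective and $\|v-w\|_\infty=1$, then $\mC_v$ meets $\mC_w$. Indeed,
both contain the starting point of an open path from $nw+\Lambda_n$ to
$nw+\partial\Lambda_{M'n}$. Now consider a maximal segment of our path on which
$v(\cdot)\notin S$, and let $x,x'$ be its ends. The values of $v(\cdot)$ on the
segment lie in one component $H$ of $\ZZd\bs S$, and
$v(x),v(x')\in H\cap\partial S$. Since $x$ and $x'$ are joined to endpoints of
$e$, we have $x\in\mC_{v(x)}$ and $x'\in\mC_{v(x')}$. The set $H\cap\partial S$ is
connected under sup-norm adjacency, as we recall below. So the segment can be
replaced by an open path in the union of the $\mC_v$ with $v\in H\cap\partial S$.
This union lies in $\Sigma$ and avoids $e$, which proves the claim.

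The connectedness of $H\cap\partial S$ is standard \cite{Ti}. If it failed, the
bonds between $H$ and $H^c$ would split into two nonempty classes, with no unit
square containing bonds of both. Every unit square, and hence every cycle, would
then contain an even number of bonds of the first class. But $H$ and $H^c$ are
both connected, so some cycle contains exactly one bond of each class.

\emph{Step 4. Conclusion.}
Let $\ell$ be large and $j=\lfloor\sqrt\ell\rfloor$. Say that a bond $z$ conducts
if, in $(\omega\eta)$, a defective path joins $v(z)$ to $v(z)+\partial\Lambda_j$.
This depends only on bonds in $Q_\ell(z)$. Each $v\in S$ is in the cube, or is
joined to a neighbor of the cube by a defective path. Unless such a path has
sup-diameter at least $2j$, the boxes around $v$ and its neighbors lie in
$Q_\ell(e)$. If it does have such a diameter, then all bonds $z$ with $v(z)$ on
the path conduct. In either case every bond of $\Sigma$ is linked to $e$. So these
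events control $\phi_{\mR,\eta}$. For large $\ell$, (\ref{E:peierls}) and
(\ref{E:wm2}) give $\ell^{-\kappa}$-mixing wherever $Q_\ell(z)\subset\mR$.

Finally, the bound $\ep$ in Step 3 concerns finitely many measures on a fixed box,
so it persists in a neighborhood of $p$. In case (A), (\ref{E:peierls}) rules out
percolation throughout this neighborhood. In case (B), for $\ep$ small, the same
count applied to circuits in a plane shows that nondefective sites percolate. Then
so do open bonds, throughout the neighborhood. Hence $p\neq p_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:FK}]
For $q=1$ the finite-volume statements follow from Reimer's inequality. For $q>1$,
part (ii) follows from Proposition \ref{P:control} and Theorem \ref{T:main},
applied with $r-\ell$ in place of $r$. Bounded energy takes care of small $r$.

Assume weak mixing. Letting $\mR$ increase to the whole lattice gives
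(\ref{E:main}) for $\phi$ when $A$ and $B$ depend on finitely many bonds. For
$k<\infty$ and general events, apply this to the events that $A$ and $B$ occur on
$\Lambda_n$, and let $n\to\infty$. For $D$ finite and $A$ general, let $A^{[S]}$
be the set of configurations all of whose modifications on $S$ lie in $A$. Then
\[
  A\circ_rB=\bigcup_{L\subset D}
  \bigl(\{B\text{ occurs on }L\}\cap A^{[L^{r-1}]}\bigr).
\]
Choose events $A_n$, each depending on finitely many bonds, with
$\phi(A_n\triangle A)\to0$. Bounded energy gives
$\phi(A_n^{[S]}\triangle A^{[S]})\to0$ for each finite $S$, so the inequality
passes to the limit.

Conversely, assume (\ref{E:main}). For $i=0,1$ take $B=\{\omega_z=i\}$, and let
$A$ be the event that all bonds of $\Lambda_{n+1}\bs\Lambda_n$ are in state $i$.
Then $A\circ_{n-1}B=A\cap B$, so
\[
  \phi_{\Lambda_n,i}(\omega_z=i)\le
  \exp\bigl(c_2e^{-\ep_1(n-1)}\bigr)\phi(\omega_z=i).
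\]
Adding these two inequalities gives (\ref{E:wm}). The other assertions of (i)
follow from Section \ref{S:models} and Proposition \ref{P:control}.

For (iii), apply Theorem \ref{T:bond} in large boxes with free boundary, to the
events that $A$ and $B$ occur on $\Lambda_n$. Let the box grow, and then let
$n\to\infty$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ising}]
Take every $O_z$ empty. If $h\ne0$ or $\beta<\beta_c$, weak mixing gives
(\ref{E:mix}) with $\delta=\ell^{-\kappa}$, for $\ell$ large, whenever
$Q_\ell(z)\subset\Lambda$. So (\ref{E:main}) follows for $\mu_{\Lambda,\eta}$ and
for $\mu$ as in the last proof. On a large torus (\ref{E:mix}) holds at every
site, and Theorem \ref{T:weighted}(i) applies. The torus measures converge to
$\mu$, so the same limiting argument gives (\ref{E:weighted}). As before,
(\ref{E:main}) implies weak mixing, which fails in the remaining cases. This
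proves (i).

For (ii) let $\VV=V=\Lambda$, and regard $\eta$ as part of the external field. By
the result of \cite{DSS} quoted in Section \ref{S:models}, the left side of
(\ref{E:mix}) is at most the mean of $\sigma_z$ for the model on the graph
$\Lambda$ with zero field and plus spins off $Q_\ell(z)$. Let $j$ be maximal with
$(2j+1)^d\le\ell$. The component of $z$ in $\Lambda\cap(z+\Lambda_j)$ lies in
$Q_\ell(z)$. By the Griffiths inequalities, the mean is therefore at most that of
$\sigma_0$ in $\Lambda_j$ with plus boundary and zero field. This is at most
$Ce^{-\lambda j}$, which is less than $\ell^{-\kappa}$ for large $\ell$. Now apply
Theorems \ref{T:main} and \ref{T:weighted}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Let $x,y$ be two sites, or two collinear bonds, at distance $r$ along a coordinate
axis. We first show that
\begin{equation}\label{E:cov}
  \operatorname{cov}(\omega_x,\omega_y)\ge e^{-c_4r}.
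\end{equation}
By the FKG property, this covariance is at least the mean of the conditional
covariance given the configuration off a finite set $S\ni x,y$. The conditional
covariance is always nonnegative.

For the Ising model let $S$ be the segment from $x$ to $y$. The conditional law is
then a Markov chain in which each step has
$P(1\mid1)-P(1\mid0)$ bounded below by a positive constant. This gives
(\ref{E:cov}).

For the FK model let $S$ be the boundary of a $1\times(r+1)$ rectangle, with $x$
and $y$ on a long side. With probability at least $(1-p)^{Cr}$, all other bonds
adjacent to $S$ are closed. The law on $S$ is then a mixture of independent
percolation at density $p'$ and the point mass at the all-open configuration. The
latter has weight
\[
  w=\frac{(q-1)(p')^{|S|}}{1+(q-1)(p')^{|S|}},
\]
and the conditional covariance is $w(1-w)(1-p')^2$. Again (\ref{E:cov}) follows.

Now take $k$ translates $(x_i,y_i)$ of the pair, and let
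$A=\bigcap_i\{\omega_{x_i}=1\}$ and $B=\bigcap_i\{\omega_{y_i}=1\}$. When the
translates are far apart, $A\circ_rB=A\cap B$. As their mutual distances tend to
infinity, weak mixing gives
\[
  \frac{P(A\cap B)}{P(A)P(B)}\to
  \left(\frac{P(\omega_x=\omega_y=1)}{P(\omega_x=1)P(\omega_y=1)}\right)^k
  \ge(1+e^{-c_4r})^k>\exp\bigl(\tfrac12ke^{-c_4r}\bigr). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} Aizenman, M., Barsky, D.J. and Fern\'andez, R., \emph{The phase
transition in a general class of Ising-type models is sharp}, J. Stat. Phys.
\textbf{47} (1987), 343--374.

\bibitem{Al98} Alexander, K.S., \emph{On weak mixing in lattice models}, Probab.
Theory Rel. Fields \textbf{110} (1998), 441--471.

\bibitem{Al02} Alexander, K.S., \emph{Separated-occurrence inequalities for
dependent percolation and Ising models}, arXiv:math/0210015 (2002).

\bibitem{AS} Alon, N. and Spencer, J.H., \emph{The Probabilistic Method}, 4th ed.,
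Wiley (2016).

\bibitem{BD} Beffara, V. and Duminil-Copin, H., \emph{The self-dual point of the
two-dimensional random-cluster model is critical for $q\ge1$}, Probab. Theory Rel.
Fields \textbf{153} (2012), 511--542.

\bibitem{DSS} Ding, J., Song, J. and Sun, R., \emph{A new correlation inequality
for Ising models with external fields}, Probab. Theory Rel. Fields \textbf{186}
(2023), 477--492.

\bibitem{DGR} Duminil-Copin, H., Goswami, S. and Raoufi, A., \emph{Exponential
decay of truncated correlations for the Ising model in any dimension for all but
the critical temperature}, Commun. Math. Phys. \textbf{374} (2020), 891--921.

\bibitem{DRT} Duminil-Copin, H., Raoufi, A. and Tassion, V., \emph{Sharp phase
transition for the random-cluster and Potts models via decision trees}, Ann. of
Math. \textbf{189} (2019), 75--99.

\bibitem{Fi} Fill, J.A., \emph{An interruptible algorithm for perfect sampling via
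Markov chains}, Ann. Appl. Probab. \textbf{8} (1998), 131--162.

\bibitem{Gr} Grimmett, G.R., \emph{The Random-Cluster Model}, Springer (2006).

\bibitem{HS} Harel, M. and Spinka, Y., \emph{Finitary codings for the
random-cluster model and other infinite-range monotone models}, Electron. J.
Probab. \textbf{27} (2022), arXiv:1808.02333.

\bibitem{LS} Lubetzky, E. and Sly, A., \emph{Information percolation and cutoff
for the stochastic Ising model}, J. Amer. Math. Soc. \textbf{29} (2016), 729--774.

\bibitem{MO} Martinelli, F. and Olivieri, E., \emph{Approach to equilibrium of
Glauber dynamics in the one phase region. I. The attractive case}, Commun. Math.
Phys. \textbf{161} (1994), 447--486.

\bibitem{Ott} Ott, S., \emph{Weak mixing and analyticity of the pressure in the
Ising model}, Commun. Math. Phys. \textbf{377} (2020), 675--696.

\bibitem{PW} Peres, Y. and Winkler, P., \emph{Can extra updates delay mixing?},
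Commun. Math. Phys. \textbf{323} (2013), 1007--1016.

\bibitem{PR} Popescu, S. and Rohrlich, D., \emph{Quantum nonlocality as an axiom},
Found. Phys. \textbf{24} (1994), 379--385.

\bibitem{Re} Reimer, D., \emph{Proof of the van den Berg--Kesten conjecture},
Combin. Probab. Comput. \textbf{9} (2000), 27--32.

\bibitem{Si} Simon, B., \emph{Correlation inequalities and the decay of
correlations in ferromagnets}, Commun. Math. Phys. \textbf{77} (1980), 111--126.

\bibitem{Ti} Tim\'ar, \'A., \emph{Boundary-connectivity via graph theory}, Proc.
Amer. Math. Soc. \textbf{141} (2013), 475--480.

\bibitem{BG} van den Berg, J. and Gandolfi, A., \emph{BK-type inequalities and
generalized random-cluster representations}, Probab. Theory Rel. Fields
\textbf{157} (2013), 157--181.

\bibitem{BK} van den Berg, J. and Kesten, H., \emph{Inequalities with applications
to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

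\bibitem{BS} van den Berg, J. and Steif, J.E., \emph{On the existence and
nonexistence of finitary codings for a class of random fields}, Ann. Probab.
\textbf{27} (1999), 1501--1522.

\bibitem{BE} van den Berg, J. and van Engelenburg, D.G.P., \emph{An upper bound on
the two-arms exponent for critical percolation on $\ZZd$}, arXiv:2009.13337 (2020).

\end{thebibliography}
\end{document}
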